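\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=27mm]{geometry}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of Yoshino's theorem on the Nahm transform\\ of spatially periodic instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshino proved that the Nahm transform of a finite energy instanton on $\R\times T^3$ is a monopole with Dirac-type singularities. When $T^3$ is a Riemannian product $S^1\times T^2$, he identified the weights of the singularities with the dimensions of the irreducible $\mathfrak{su}(2)$ representations at the two ends. We give a short analytic proof based on Hardy's inequality. It uses no holomorphic geometry and applies to every flat $T^3$.
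\end{abstract}

\section{Introduction}

Let $\Lambda$ be a lattice in Euclidean $\R^3$, with dual lattice $\Lambda^*$. Put $T^3=\R^3/\Lambda$ and $\hat T^3=(\R^3)^*/\Lambda^*$, and orient $X=\R\times T^3$ by the coordinates $(t,x^1,x^2,x^3)$. An \emph{$L^2$-finite instanton} is a Hermitian bundle with a smooth unitary connection $(V,h,A)$ whose curvature is anti-self-dual and square integrable. A \emph{monopole} on a $3$-manifold is a Hermitian bundle with a unitary connection $\hat A$ and a skew-Hermitian endomorphism $\hat\Phi$ such that $F(\hat A)=*\nabla_{\hat A}\hat\Phi$.

The Nahm transform (see \cite{Jar} for a survey) takes instantons on $X$ to singular monopoles on $\hat T^3$. Charbonneau \cite{Cha} worked it out in rank two, with exponentially decaying curvature. Charbonneau and Hurtubise \cite{CH2} showed that it is a bijection for $T^3=S^1\times T^2$ and generic limits at infinity. Yoshino \cite{Yos} treated all $L^2$-finite instantons. To compute the weights, he extends the instanton to a filtered bundle on $\mathbb{P}^1\times T^2$, proves that this bundle is stable, constructs an algebraic Nahm transform, and identifies it with the analytic one by an $L^2$-Dolbeault lemma.

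In this paper we compare the instanton directly with its asymptotic model. The harmonic spinors of the model are the elementary functions $|t|^{(k-1)/2}e^{-\kappa|t|}$. Hardy's inequality shows that, after a cutoff, they are almost the same as the harmonic spinors of the instanton. A weight is then a normalized mean value of $t$.

\subsection{Main result}

We prove the three results of \cite[Theorems 1.2, 1.4 and 1.5]{Yos}.
\begin{enumerate}[label=(\Roman*)]
\item At each end, an $L^2$-finite instanton is asymptotic to a model solution of the Nahm equation.
\item Its Nahm transform is a monopole with Dirac-type singularities.
\item The model solutions determine the weights of these singularities.
\end{enumerate}

\subsubsection{Main result (I)}

Throughout, $(ijk)$ is a cyclic permutation of $(123)$. A \emph{model solution} $(\Gamma,N)$ consists of commuting matrices $\Gamma_1,\Gamma_2,\Gamma_3\in\mathfrak u(r)$ and elements $N_1,N_2,N_3$ of their centralizer $\zz\subset\mathfrak u(r)$ with $N_i=[N_j,N_k]$. The connection $d+\sum(\Gamma_i+N_i/t)dx^i$ is then anti-self-dual on $\{t\ne0\}$.

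\begin{Thm}[Subsection \ref{ss:asymp}]\label{T1}
Let $(V,h,A)$ be an $L^2$-finite instanton of rank $r$ on $(0,\infty)\times T^3$. There are a model solution $(\Gamma,N)$, a number $\delta>0$ and a smooth unitary trivialization in which $A=\sum A_idx^i$ has no $dt$ term and
\[
A_i=\Gamma_i+N_i/t+\eps_i(t)+c_i(t,x).
\]
Here $\eps_i(t)\in\zz$ and $\partial_t^l\eps_i=O(t^{-1-l-\delta})$ for all $l\ge0$, while $c_i$ and all its derivatives are $O(e^{-\delta t})$ as $t\to\infty$.
\end{Thm}

The isometry $(t,x)\mapsto(-t,-x)$ gives the same statement on $(-\infty,0)\times T^3$.

\subsubsection{Main result (II)}

An $L^2$-finite instanton $(V,h,A)$ on $X$ thus has two model solutions $(\Gamma_\pm,N_\pm)$. Let $L_\xi$ be the flat line bundle with connection $d+2\pi\I\ip{\xi}{dx}$. We use the same letter for $\xi\in(\R^3)^*$ and its image in $\hat T^3$. The flat connections $\Gamma_\pm=d+\sum\Gamma_{\pm,i}dx^i$ are sums of such line bundles, and $\Sing\subset\hat T^3$ is the finite set of $p$ for which $L_p$ occurs in one of them.

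Let $D_\xi$ be the positive Dirac operator of $A_\xi=A\otimes L_{-\xi}$. For $\xi\notin\Sing$, let $P_\xi$ be the orthogonal projection of $L^2(X,V\otimes S^-)$ onto $\hat V_\xi=\operatorname{Ker}D_\xi^*\cap L^2$. For $v\in\Lambda^*$, multiplication by $e^{2\pi\I\ip vx}$ identifies $\hat V_\xi$ with $\hat V_{\xi+v}$. The \emph{Nahm transform} is $\hat V$ with the $L^2$ metric $\hat h$ and
\[
\hat A=P\circ d_\xi,\qquad \hat\Phi=2\pi\I\,PtP .
\]

\begin{Thm}[Section \ref{s:nahm}]\label{T2}
The tuple $(\hat V,\hat h,\hat A,\hat\Phi)$ is a monopole of finite rank on $\hat T^3\setminus\Sing$. It has a Dirac-type singularity (Definition \ref{D:Dirac}) at every point of $\Sing$.
\end{Thm}

\subsubsection{Main result (III)}

The matrices $N_{\pm,i}$ define a representation $\rho_{\pm,p}$ of $\mathfrak{su}(2)$ on the space of parallel sections of $\Gamma_\pm\otimes L_{-p}$ over $T^3$. If the slices $\{t\}\times T^3$ are identified by parallel transport, then $\Gamma_\pm=\lim A(t)$ and $N_\pm=\lim t(A(t)-\Gamma_\pm)$. So $\rho_{\pm,p}$ depends only on the instanton and is additive under direct sums. Let $w_{\pm,p}$ be the list of dimensions of its irreducible summands.

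\begin{Thm}[Section \ref{s:weights}]\label{T3}
Let $p\in\Sing$. Suppose that $A_p$ has no nonzero parallel section, as is the case if $(V,h,A)$ is irreducible of rank $>1$. Then, up to order, the positive weights of the Nahm transform at $p$ are $w_{+,p}$ and the negative weights are $-w_{-,p}$.

In general, if the parallel sections of $A_p$ form a space of dimension $n$, the same holds after $n$ entries equal to $1$ are deleted from each of $w_{+,p}$ and $w_{-,p}$.
\end{Thm}

In \cite{Yos} this is proved for irreducible instantons of rank $>1$ when $T^3$ is isometric to $S^1\times T^2$.

\subsection*{Remark}

Apart from textbook facts, the proofs of the three theorems quote only two classical theorems of Uhlenbeck, stated in Subsection \ref{ss:uhl}. Two further results on which \cite{Yos} relies are given direct proofs here.

First, \cite{Yos} deduces Theorem \ref{T1} from the center manifold theory of Morgan, Mrowka and Ruberman \cite{MMR} and from Biquard \cite{Biq}. Like \cite{MMR}, we follow Simon's method \cite{Sim}, but we obtain the required gradient inequality from a lemma on almost commuting matrices of the type in \cite{PS}. The last step uses Kronheimer's description of the Nahm equation as a gradient flow \cite{Kro2}.

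Second, Proposition \ref{P:crit} is the criterion of Mochizuki and Yoshino \cite{MY}, which they prove using Donaldson's solution of the Dirichlet problem. Cherkis and Kapustin \cite{CK} had earlier given it with an additional curvature bound. We follow Kronheimer's original route \cite{Kro1} through the Hopf lift and removal of singularities, and add a convexity argument showing that the lift has finite energy. A reader who accepts these two inputs needs only Subsection \ref{ss:est} and Sections \ref{s:nahm} and \ref{s:weights}.

The Green operator calculation in Section \ref{s:nahm} is the standard one \cite{BvB,DK,Cha}. The equation in Subsection \ref{ss:model} is the usual equation at a Nahm pole \cite{Hit}, and the link between Nahm data on a half-line and Dirac monopoles is well known; see for example \cite{BCQ}. The closest precedents for Section \ref{s:weights} are the analytic computations of the pole of the Higgs field in rank two by Charbonneau \cite[Section 7]{Cha} and, for doubly periodic instantons, by Biquard and Jardim \cite[Section 7]{BJ}. The main contribution of this paper is the comparison in Proposition \ref{P:compare}.

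\section{Preliminary}

We write $\|\cdot\|$ for $L^2$ norms and for operator norms on $L^2$. Hermitian products are linear in the second variable. The constant $C$ may change from line to line.

\subsection{Two theorems of Uhlenbeck}\label{ss:uhl}

We use the following results \cite{Uhl}; see also \cite[Sections 2.3 and 4.4]{DK}. Fix a rank $r$ and a Euclidean ball $B\subset\R^4$ centered at $0$.
\begin{enumerate}[label=(U\arabic*)]
\item There are $\eps_0>0$ and constants $C_l$ such that every instanton on $B$ with $\|F\|\le\eps_0$ satisfies $|\nabla_A^lF|(0)\le C_l\|F\|$ for all $l\ge0$.
\item An $L^2$-finite instanton on $B\setminus\{0\}$ extends, together with its bundle, to a smooth instanton on $B$.
\end{enumerate}

\subsection{Almost flat connections on tori}

\begin{Lem}\label{L:matrix}
If $u_1,u_2,u_3\in U(r)$ satisfy $|[u_i,u_j]|\le m$, then they are within $C_rm^{1/2}$ of three commuting unitary matrices.
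\end{Lem}

\begin{proof}
We may assume $m>0$, and we use induction on $r$. If all three spectra have diameter at most $m^{1/2}$, scalar matrices will do. Otherwise one spectrum, say that of $u_1$, splits into two nonempty parts at distance at least $m^{1/2}/r$. In the corresponding splitting of $\C^r$, the bound on $[u_1,u_j]$ shows that the off-diagonal blocks of $u_j$ are $O(m^{1/2})$. The diagonal blocks are therefore unitary and commuting up to errors $O(m)$. Replace them by their unitary polar factors, which moves them by $O(m)$, and apply the induction hypothesis.
\end{proof}

\begin{Lem}\label{L:flat}
Let $A$ be a unitary connection of rank $r$ on $T^3$ with $m=\sup|F(A)|$ sufficiently small. Then there is a flat unitary connection $\Gamma$ on the same bundle with $\sup|A-\Gamma|\le Cm^{1/2}$.
\end{Lem}

\begin{proof}
Pull back to $\R^3$ and trivialize by radial parallel transport, so that the connection form is $O(m)$ on bounded sets. For $n\in\Lambda$, let $g_n(x)\in U(r)$ be the identification of the fiber at $x$ with the fiber at $x+n$. Then $g_{n+n'}(x)=g_n(x+n')g_{n'}(x)$, and $dg_n=O(m)$ for bounded $x,n$. Apply Lemma \ref{L:matrix} to the $g_n(0)$ with $n$ in a basis of $\Lambda$. We get a homomorphism $v:\Lambda\to U(r)$ with $g_n(x)=v_n+O(m^{1/2})$ for bounded $x,n$.

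Take $\beta\in C_c^\infty(\R^3)$ with $\sum_n\beta(x+n)=1$, and put $f(x)=\sum_n\beta(x+n)v_n^{-1}g_n(x)$. Then $f(x+n)g_n(x)=v_nf(x)$, so $f$ maps our bundle to the flat bundle defined by $v$. On a fundamental domain $f=1+O(m^{1/2})$ in $C^1$. Let $\Gamma$ be the pull-back of the flat connection by $f(f^*f)^{-1/2}$.
\end{proof}

\subsection{Monopoles with Dirac-type singularities}

Let $(E,h,\nabla,\Phi)$ be a monopole on a punctured ball about $0\in\R^3$, and let $R$ be the distance to $0$.

\begin{Def}[\cite{CH1,Yos}]\label{D:Dirac}
The point $0$ is a \emph{Dirac-type singularity} with \emph{weights} $k_a\in\Z$ if, near $0$, the bundle $E$ is an orthogonal sum of line bundles $E_a$ of degree $k_a$ on small spheres, and
\[
\Phi=\frac{\I}{2R}\sum_ak_a\,\mathrm{Id}_{E_a}+O(1),\qquad \nabla(R\Phi)=O(1).
\]
\end{Def}

\begin{Prp}\label{P:crit}
If $|\Phi|=O(R^{-1})$, then $0$ is a Dirac-type singularity.
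\end{Prp}

\begin{proof}
Put $\Theta=2R\Phi$ and $y(R)=\int_{S^2}|\Theta(R\omega)|^2d\omega$. The Bianchi identity gives $\nabla^*\nabla\Phi=0$. In polar coordinates this reads $\nabla_R^2\Theta=R^{-2}\nabla_{S^2}^*\nabla_{S^2}\Theta$, so $y''=2\int_{S^2}|\nabla\Theta|^2d\omega\ge0$. Taylor's formula gives
\[
\int_\eps^{R_0}(R-\eps)\,y''\,dR=y(\eps)-y(R_0)+(R_0-\eps)\,y'(R_0).
\]
Since $y$ is bounded, letting $\eps\to0$ shows that $R^{-1}|\nabla\Theta|^2$ is integrable near $0\in\R^3$.

Let $U=1/(2R)$. The Hopf fibration $\R^4\setminus\{0\}\to\R^3\setminus\{0\}$ has a real connection form $\theta$, of period $2\pi$ on the fibers, such that $d\theta=*dU$ and the Euclidean metric is $U\,dx^2+U^{-1}\theta^2$. As $F(\nabla)=*\nabla(U\Theta)$, the connection $\nabla-\Theta\,\theta$ on the pull-back of $E$ has curvature
\[
\tilde F=U*\nabla\Theta+\theta\wedge\nabla\Theta .
\]
This is anti-self-dual for a suitable orientation, and $|\tilde F|^2=2|\nabla\Theta|^2$, where the right side is measured in $\R^3$. The volume density is $U\,\theta\wedge d^3x$, so the energy is finite. By (U2) the connection extends over the origin. Hence $\nabla\Theta=O(1)$.

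The ordered eigenvalues of $-\I\,\Theta$ are therefore Lipschitz, and have the form $k_a+O(R)$ with real constants $k_a$. The holonomy around a Hopf fiber is $\exp(2\pi\Theta)$ and tends to the identity as the fiber shrinks. Thus $k_a\in\Z$. Let $\Pi_k$ be the spectral projection for the eigenvalues near $k$. Then
\[
\Theta=\I\sum_kk\,\Pi_k+O(R),\qquad \nabla\Pi_k=O(1),\qquad F(\nabla)=\Theta*dU+O(R^{-1}).
\]
By the Chern--Weil formula on shrinking spheres, $\operatorname{Im}\Pi_k$ has degree $k\operatorname{rank}\Pi_k$. Hermitian bundles on a punctured ball are classified by rank and degree, so $\operatorname{Im}\Pi_k$ is an orthogonal sum of line bundles of degree $k$.
\end{proof}

\section{$L^2$-finite instantons on $\R\times T^3$}

\subsection{Asymptotic behavior}\label{ss:asymp}

We prove Theorem \ref{T1} in three lemmas. Identify the slices by parallel transport in $t$, so that $A$ becomes a path of connections $A(t)$ on $T^3$ with $\dot A=-*F(A(t))$. In this subsection norms are taken on $T^3$ and $t$ is large.

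\begin{Lem}\label{L:conv}
The path $A(t)$ converges in $C^\infty$ to a flat connection $\Gamma$, and $\int_t^\infty\|\dot A\|_{C^l}=O(t^{-1})$ for every $l$.
\end{Lem}

\begin{proof}
Let $\En(t)$ be the integral of $|F|^2$ over $(t,\infty)\times T^3$, and let $m_l(t)=\sup_{\{t\}\times T^3}|\nabla_A^lF|$. By (U1),
\begin{equation}\label{e:U1}
m_l(t)^2\le C_l\bigl(\En(t-1)-\En(t+1)\bigr).
\end{equation}
By Lemma \ref{L:flat}, $A(t)$ differs from a flat connection by a form $a$ with $|a|\le Cm_0(t)^{1/2}$. A flat bundle on $T^3$ is a sum of line bundles $L_\mu$. So we may trivialize $V$, and every flat connection is gauge equivalent to a constant diagonal one. The functional $\mathrm{CS}(A)=\int\operatorname{tr}(A\,dA+\frac23A^3)$ is gauge invariant modulo $8\pi^2\Z$ and vanishes on constant diagonal connections. Hence, modulo $8\pi^2\Z$,
\[
\mathrm{CS}(A(t))\equiv\int_{T^3}\operatorname{tr}\bigl(a\wedge F(A(t))-\tfrac13a^3\bigr)=O\bigl(m_0(t)^{3/2}\bigr).
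\]
By continuity, the point of $8\pi^2\Z$ nearest to $\mathrm{CS}(A(t))$ is independent of $t$. Stokes' theorem now gives
\[
\En(t)=\lim_{s\to\infty}\mathrm{CS}(A(s))-\mathrm{CS}(A(t))\le Cm_0(t)^{3/2}.
\]

Put $y=\En(t-1)\le1$ and $z=\En(t+1)$. By \eqref{e:U1}, $z^{4/3}\le C(y-z)$. If $z>0$, then $z^{-1/3}-y^{-1/3}$ has a fixed positive lower bound: it is at least $\frac13y^{-4/3}(y-z)$, which suffices when $z\ge y/2$, and it is at least $2^{1/3}-1$ otherwise. Thus $\En(t)=O(t^{-3})$. By \eqref{e:U1} and the Cauchy--Schwarz inequality,
\[
\int_t^{2t}m_l\le C\,t^{1/2}\En(t-1)^{1/2}=O(t^{-1}),
\]
and summing over dyadic intervals gives $\int_t^\infty m_l=O(t^{-1})$. We have $\|\dot A\|_{C^0}\le Cm_0$, and $\|\dot A\|_{C^l}\le C(m_0+\dots+m_l)$ once $A(t)$ is bounded in $C^{l-1}$. The lemma follows by induction on $l$.
\end{proof}

After a gauge transformation independent of $t$, the limit $\Gamma$ is constant and diagonal, with equal entries on isomorphic line summands. The parallel sections of the adjoint bundle are then exactly the constants in $\zz$. Write
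\[
A(t)-\Gamma=a=b+c,\qquad b_i(t)\in\zz,\quad c_i(t)\in\zz^\perp\subset L^2(T^3,\mathfrak u(r)).
\]
Both $b$ and $c$ are $O(t^{-1})$ in every $C^l(T^3)$. The operators $\nabla^\Gamma_i$ and $\operatorname{ad}b_i$ preserve $\zz$ and $\zz^\perp$. So the equation $\dot a=-*(d_\Gamma a+a\wedge a)$ splits into
\begin{align}
\dot b_i&=-[b_j,b_k]-[c_j,c_k]^{\zz},\label{e:b}\\
(\dot c+*d_\Gamma c)_i&=-[b_j,c_k]-[c_j,b_k]-[c_j,c_k]^\perp.\label{e:c}
\end{align}

\begin{Lem}\label{L:exp}
For some $\delta>0$, the form $c$ and all its derivatives are $O(e^{-\delta t})$.
\end{Lem}

\begin{proof}
Let $M(t)=\sup_{s\ge t}\|c(s)\|$. The Bianchi identity on a slice says $\sum(\nabla^\Gamma_i\dot a_i+[a_i,\dot a_i])=0$. Its $\zz^\perp$ component can be written as
\[
\frac{d}{dt}\sum_i\bigl(\nabla_i^\Gamma c_i+[b_i,c_i]\bigr)=\sum_i\bigl([\dot b_i,c_i]-[c_i,\dot a_i]^\perp\bigr).
\]
Integrating over $(t,\infty)$ and using Lemma \ref{L:conv}, we get $\|d_\Gamma^*c(t)\|\le Ct^{-1}M(t)$.

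The operator $L(f,c)=(d_\Gamma^*c,\ d_\Gamma f+*d_\Gamma c)$ on $\mathfrak u(r)$-valued forms of degrees $0$ and $1$ is self-adjoint, and $L^2=\nabla_\Gamma^*\nabla_\Gamma$. Hence $u=(0,c)$ is orthogonal to $\operatorname{Ker}L$. By \eqref{e:c} and the last estimate, $\|\dot u+Lu\|\le Ct^{-1}M(t)$. Let $\lambda>0$ be the smallest nonzero eigenvalue of $|L|$. Apply Duhamel's formula forwards from $t$ on the positive spectral subspace, and backwards from $\infty$ on the negative one. Since $u$ is bounded, we obtain for $s\ge t$
\[
\|u(s)\|\le e^{-\lambda(s-t)}\|u(t)\|+Ct^{-1}M(t).
\]
Thus $M(t+1)\le(e^{-\lambda}+Ct^{-1})M(t)$, and $M$ decays exponentially. Interpolation with the uniform $C^l$ bounds handles the spatial derivatives. Equations \eqref{e:b} and \eqref{e:c} then handle the derivatives in $t$.
\end{proof}

\begin{Lem}\label{L:ode}
There are $N_i\in\zz$ with $N_i=[N_j,N_k]$, and $\delta>0$, such that $\partial_t^l(b-N/t)=O(t^{-1-l-\delta})$ for all $l\ge0$.
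\end{Lem}

\begin{proof}
The path $B(s)=e^sb(e^s)$ in $\zz^3$ is bounded. By \eqref{e:b} and Lemma \ref{L:exp},
\[
B'=-\nabla\Psi(B)+O(e^{-s}),\qquad\text{where}\quad\Psi(B)=\ip{B_1}{[B_2,B_3]}-\tfrac12|B|^2 .
\]
The critical points of $\Psi$ are the homomorphisms $\mathfrak{su}(2)\to\zz$. Since $\zz$ is a sum of unitary Lie algebras, they form finitely many compact conjugacy classes. At a critical point, the kernel of the Hessian is the space of $1$-cocycles. By Whitehead's lemma $H^1(\mathfrak{su}(2),\zz)=0$, this is the tangent space to the conjugacy class. Taylor expansion in the normal directions therefore shows that, on bounded sets, $\Psi$ is within $C|\nabla\Psi|^2$ of one of its finitely many critical values.

For a large constant $K$, the function $H(s)=\Psi(B(s))+Ke^{-2s}$ satisfies
\[
-H'\ge\tfrac12\bigl(|\nabla\Psi(B)|^2+e^{-2s}\bigr).
\]
So $H$ decreases to a limit $H_\infty$, which is a critical value because $\liminf|\nabla\Psi(B)|=0$. For large $s$ it follows that $H-H_\infty\le-CH'$, whence $H-H_\infty=O(e^{-2\delta s})$ for some $\delta>0$. Also $|B'|^2\le-CH'$, so $\int_s^{s+1}|B'|=O(e^{-\delta s})$. Therefore $B=N+O(e^{-\delta s})$ for a critical point $N$. This is the case $l=0$. The other cases follow inductively from \eqref{e:b} and Lemma \ref{L:exp}.
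\end{proof}

Lemmas \ref{L:exp} and \ref{L:ode} prove Theorem \ref{T1}, with $\eps_i=b_i-N_i/t$.

\subsection{Estimates for Dirac operators}\label{ss:est}

From now on $(V,h,A)$ is an $L^2$-finite instanton on $X$, trivialized on $\{\pm t>0\}$ as in Theorem \ref{T1}. Let $\nabla_\xi$ be the covariant derivative of $A_\xi$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. With $S^\pm=\C^2$,
\[
D_\xi=\nabla_t+\I\sum\sigma_j\nabla_{\xi,j},\qquad D_\xi^*=-\nabla_t+\I\sum\sigma_j\nabla_{\xi,j},\qquad \frac{\partial D_\xi^*}{\partial\xi_j}=2\pi\sigma_j .
\]
Anti-self-duality gives the Weitzenb\"ock formula $D_\xi^*D_\xi=\nabla_\xi^*\nabla_\xi$. In particular $\|D_\xi u\|=\|\nabla_\xi u\|$ for compactly supported $u$. We put $R=\operatorname{dist}(\xi,\Sing)>0$. All constants below are independent of $\xi$.

\begin{Prp}\label{P:est}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For compactly supported $u$, we have $R\|u\|\le C\|\nabla_\xi u\|$.
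\item For $\psi\in\hat V_\xi$, we have $\|t\psi\|\le CR^{-1}\|\psi\|$. Moreover $\dim\hat V_\xi<\infty$.
\end{enumerate}
\end{Prp}

\begin{proof}
By Fourier series, the covariant derivative of $\Gamma_\pm\otimes L_{-\xi}$ on $T^3$ is bounded below by $2\pi R$. Since $A-\Gamma_\pm=O(|t|^{-1})$ and $R$ is bounded, there is a constant $K$ such that $\sum_i|A_i-\Gamma_{\pm,i}|\le\pi R$ for $\pm t\ge\ell:=K/R$.

(i) Applying these two facts slice by slice gives $\pi R\|u\|_{L^2(|t|\ge\ell)}\le\|\nabla_\xi u\|$. Parallel transport by $2\ell$ in the $t$ direction gives $\|u\|_{L^2(|t|\le\ell)}\le\|u\|_{L^2(\ell\le t\le3\ell)}+2\ell\|\nabla_tu\|$.

(ii) For a flat connection $\|D^*u\|=\|\nabla u\|$. Hence $\|D_\xi^*u\|\ge\pi R\|u\|$ whenever $u$ has compact support in $\{|t|\ge\ell\}$. Take $u=f_n\psi$ with $f_n(t)=\max(0,\min(|t|-\ell,\,n-|t|))$. Then $D_\xi^*u=-f_n'\psi$, so $\pi R\|f_n\psi\|\le\|\psi\|$. Letting $n\to\infty$ proves the estimate. Together with interior elliptic estimates, it shows that the unit ball of $\hat V_\xi$ is compact.
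\end{proof}

\section{Construction of the Nahm transform}\label{s:nahm}

\subsection{Construction of monopoles}

\begin{Prp}\label{P:mono}
The Nahm transform is a smooth monopole on $\hat T^3\setminus\Sing$.
\end{Prp}

\begin{proof}
Let $L^2_1$ be the completion of $C_c^\infty$ for the norm $\|u\|+\|\nabla_Au\|$, and let $L^2_{-1}$ be its dual. By Proposition \ref{P:est}(i), the operator $D_\xi^*D_\xi=\nabla_\xi^*\nabla_\xi:L^2_1\to L^2_{-1}$ is coercive. Its inverse $G$ is smooth in $\xi$ and commutes with the $\sigma_j$. So $Q=1-P=DGD^*$ is smooth in $\xi$, and $\hat V$ is a smooth bundle.

Let $t_n=\max(-n,\min(t,n))$ and $\hat\Phi_n=2\pi\I\,Pt_nP$. Write $\partial_j=\partial/\partial\xi_j$. A local section $\psi$ of $\hat V$ satisfies $D^*\partial_j\psi=-2\pi\sigma_j\psi$ and $D^*(t_n\psi)=-t_n'\psi$. Therefore
\[
Q\partial_j\psi=-2\pi DG\sigma_j\psi,\qquad Qt_n\psi=-DG\,t_n'\psi .
\]
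Since $\ip{DGf}{DGg}=\ip f{Gg}$, we obtain for local sections $\phi,\psi$
\begin{align*}
\ip{\phi}{F(\hat A)_{jk}\psi}&=\ip{Q\partial_j\phi}{Q\partial_k\psi}-\ip{Q\partial_k\phi}{Q\partial_j\psi}=8\pi^2\I\,\ip{\phi}{G\sigma_i\psi},\\
\ip{\phi}{(\nabla_i\hat\Phi_n)\psi}&=2\pi\I\bigl(\ip{Qt_n\phi}{Q\partial_i\psi}+\ip{Q\partial_i\phi}{Qt_n\psi}\bigr)\\
&=4\pi^2\I\,\ip{\phi}{(t_n'G+Gt_n')\sigma_i\psi}.
\end{align*}
By Proposition \ref{P:est}(ii), $\hat\Phi_n\to\hat\Phi$ pointwise and $\|(1-t_n')P\|\le C/(nR)$. Thus $\nabla\hat\Phi_n\to*F(\hat A)$ locally uniformly. It follows that $\hat\Phi$ is $C^1$ with $\nabla\hat\Phi=*F(\hat A)$, and hence that it is smooth.
\end{proof}

\begin{Remark}
We do not need the rank of $\hat V$, but the formula of \cite{Cha,Yos} is quickly recovered. The operator $D_\xi:L^2_1\to L^2$ is injective with cokernel $\hat V_\xi$. Cutting $A$ off to $\Gamma_\pm$ for large $|t|$ changes $D_\xi$ by a compact operator and, by Stokes' theorem, does not change $\int_X\mathrm{ch}_2$. The resulting operator is translation invariant on the ends, with invertible operators on the cross-sections. By \cite{APS}, its index is $\int_X\mathrm{ch}_2$ minus half the $\eta$-invariant of the ends. The spectrum on each end consists of pairs $\pm2\pi|\xi-\mu|$, so $\eta=0$. Hence $\operatorname{rank}\hat V=\|F(A)\|^2/8\pi^2$.
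\end{Remark}

\subsection{Singularities of the Nahm transform}

Proposition \ref{P:est}(ii) gives $|\hat\Phi|=O(R^{-1})$. By Proposition \ref{P:crit}, every point of $\Sing$ is a Dirac-type singularity. With Proposition \ref{P:mono}, this proves Theorem \ref{T2}.

\section{Correspondence between weights}\label{s:weights}

\subsection{The Nahm transform of the model}\label{ss:model}

Let $A^0$ be the anti-self-dual connection on $V$ over $X^0=\{t\ne0\}$ which equals $\Gamma_\pm+N_\pm/t$ on $\{\pm t>0\}$. Let $D^0$ be the positive Dirac operator of $A^0\otimes L_{-\xi}$. Let $P^0$ be the orthogonal projection onto the $L^2$ solutions of $D^{0*}\psi=0$ on $X^0$, with no condition at $t=0$. Both $P=P_\xi$ and $P^0$ act on $L^2(X,V\otimes S^-)$.

On each half-cylinder, Fourier series decompose $L^2(T^3,\C^r)$ into the spaces on which $\partial/\partial x^j+\Gamma_{\pm,j}=2\pi\I\mu_j$, where $\mu\in(\R^3)^*$. On such a space $N_\pm$ acts by $\rho_{\pm,\mu}$, and we split it orthogonally into irreducible summands $W_\alpha$. Each index $\alpha$ thus has a sign $\pm$, a frequency $\mu_\alpha$ lying over $\Sing$, and a dimension $k_\alpha\le r$. Put $\kappa_\alpha=2\pi|\xi-\mu_\alpha|\ge2\pi R$.

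\begin{Lem}\label{L:model}
The image of $P^0$ has an orthonormal basis $e_\alpha=\eta_\alpha(t)v_\alpha$. Here $v_\alpha\in W_\alpha\otimes\C^2$ is a unit vector, and $\eta_\alpha\ge0$ is supported on the half-line given by the sign of $\alpha$, where
\[
\eta_\alpha(t)^2=\frac{(2\kappa_\alpha)^{k_\alpha}}{(k_\alpha-1)!}\,|t|^{k_\alpha-1}e^{-2\kappa_\alpha|t|}.
\]
\end{Lem}

\begin{proof}
Fix $\alpha$ and drop it from the notation. The Hermitian operators $J_i=\I N_{\pm,i}$ on $W$ satisfy $[J_i,J_j]=\I J_k$. On $W\otimes\C^2$ the equation $D^{0*}\psi=0$ is
\[
\dot\psi=2\pi\sum(\xi-\mu)_j\sigma_j\psi+t^{-1}\sum J_j\sigma_j\psi .
\]
The diagonal action of $SU(2)$ commutes with $\sum J_j\sigma_j$, so we may assume that $\xi-\mu$ points along the positive third axis. Write $\psi=(f,g)$, and let $J=J_1+\I J_2$ be the raising operator. The equation becomes
\[
\dot f=(\kappa+J_3/t)f+J^*g/t,\qquad \dot g=Jf/t-(\kappa+J_3/t)g .
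\]
Since $[J_3,J]=J$, the function $q=\operatorname{Re}\ip{Jf}{g}$ satisfies
\[
\frac{d}{dt}(tq)=|Jf|^2+|J^*g|^2 .
\]
Suppose that $\psi$ is $L^2$ on the half-line, so that $q$ is integrable. As $1/t$ is integrable at neither end, the monotone function $tq$ tends to $0$ at both ends. Hence $Jf=J^*g=0$. So $f$ is a highest weight vector and $g$ is a lowest weight vector, and the equations give
\[
f=|t|^{(k-1)/2}e^{\kappa t}f_0,\qquad g=|t|^{(k-1)/2}e^{-\kappa t}g_0
\]
with $f_0\in\operatorname{Ker}J$ and $g_0\in\operatorname{Ker}J^*$. Conversely, every such pair is a solution. It is $L^2$ on $t>0$ exactly when $f_0=0$, and on $t<0$ exactly when $g_0=0$. Both kernels are lines, which proves the lemma.
\end{proof}

Distinct $e_\alpha$ remain orthogonal after multiplication by functions of $t$. The formula for $\eta_\alpha$ gives
\begin{equation}\label{e:model}
P^0tP^0e_\alpha=\pm\frac{k_\alpha}{2\kappa_\alpha}\,e_\alpha,\qquad
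\|tP^0\|^2=\sup_\alpha\frac{k_\alpha(k_\alpha+1)}{4\kappa_\alpha^2}\le\frac{C}{R^2},\qquad
\eta_\alpha^2\le2\kappa_\alpha .
\end{equation}
In particular $P^0tP^0$ is a compact self-adjoint operator.

\subsection{Comparison with the model}

Fix $p\in(\R^3)^*$ over a point of $\Sing$, and assume that $A_p$ has no nonzero parallel section. Take $\xi$ so close to $p$ that $R=|\xi-p|$, and write $D=D_\xi$. We use Hardy's inequality $\|f/t\|\le2\|f'\|$, valid for compactly supported Lipschitz functions on $\R$ with $f(0)=0$.

\begin{Lem}\label{L:hardy}
We have $\|u/t\|\le2\|D^0u\|$ for $u\in C_c^\infty(X^0)$, and $\|u/t\|_{L^2(|t|\ge1)}\le C\|Du\|$ for $u\in C_c^\infty(X)$.
\end{Lem}

\begin{proof}
The Weitzenb\"ock formula for $A^0$ gives $\|D^0u\|\ge\|\partial_tu\|$, so the first claim is Hardy's inequality.

The parallel sections of $A_p$ on $[-n,n]\times T^3$ form a decreasing sequence of subspaces of one fiber, with zero intersection. They therefore vanish for some $n\ge1$. Rellich's lemma on this compact piece gives $\|u\|_{L^2(|t|\le n)}\le C\|\nabla_pu\|$. Applying Hardy's inequality to $\min(|t|,1)\,u$, we get $\|u/t\|_{L^2(|t|\ge1)}\le C\|\nabla_pu\|$. Finally, by Proposition \ref{P:est}(i),
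\[
\|\nabla_pu\|\le\|\nabla_\xi u\|+2\pi R\|u\|\le C\|Du\| .\qedhere
\]
\end{proof}

\begin{Prp}\label{P:compare}
As $\xi\to p$, we have $R\,\|PtP-P^0tP^0\|\to0$.
\end{Prp}

\begin{proof}
Let $\eps>0$. The constants $C$ below do not depend on $\eps$. By Theorem \ref{T1}, there is $\tau_0\ge1$ such that $\sum_i|A_i-A_i^0|\le\eps/|t|$ for $|t|\ge\tau_0$. Since $\int^\infty dt/t$ diverges, there are $\tau>\tau_0$ and a smooth function $\chi:\R\to[0,1]$ with
\[
\chi=0\ \text{ for }|t|\le\tau_0,\qquad \chi=1\ \text{ for }|t|\ge\tau,\qquad |\chi'|\le\eps/|t| .
\]
These choices do not depend on $\xi$.

If $\psi\in\operatorname{Im}P^0$, then $D^*(\chi\psi)$ is supported in $\{|t|\ge1\}$ and is bounded pointwise by $2\eps|\psi|/|t|$. By Lemma \ref{L:hardy}, for $u\in C_c^\infty(X)$,
\[
|\ip{\chi\psi}{Du}|=|\ip{D^*(\chi\psi)}{u}|\le C\eps\|\psi\|\,\|Du\| .
\]
The sections $Du$ are dense in $\operatorname{Im}(1-P)$, so $\|(1-P)\chi P^0\|\le C\eps$. The same argument with the two connections exchanged, and with $u\in C_c^\infty(X^0)$, gives $\|(1-P^0)\chi P\|\le C\eps$. Therefore
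\[
\|P\chi-\chi P^0\|=\|P\chi(1-P^0)-(1-P)\chi P^0\|\le C\eps .
\]

By Proposition \ref{P:est}(ii) and \eqref{e:model}, the operators $tP$ and $P^0t=(tP^0)^*$ have norm at most $C/R$. Hence
\[
P\chi t\chi P-\chi P^0tP^0\chi=(P\chi-\chi P^0)\,t\chi P+\chi P^0t\,(\chi P-P^0\chi)
\]
has norm at most $C\eps/R$. It remains to remove the cutoffs. Clearly $\|PtP-P\chi t\chi P\|\le\tau$. The vectors $(1-\chi)e_\alpha$ are mutually orthogonal, so \eqref{e:model} gives
\[
\|P^0tP^0-\chi P^0tP^0\chi\|\le2\|(1-\chi)P^0tP^0\|\le2\sup_\alpha\frac{k_\alpha}{2\kappa_\alpha}(2\kappa_\alpha\tau)^{1/2}\le C(\tau/R)^{1/2}.
\]
Altogether $R\|PtP-P^0tP^0\|\le C\eps+R\tau+C(R\tau)^{1/2}$. Let $R\to0$, and then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Suppose first that $A_p$ has no nonzero parallel section. The operator $4\pi R\,PtP$ is $-2\I R\,\hat\Phi$ extended by zero. By Theorem \ref{T2}, its eigenvalues on $\hat V_\xi$ converge to the weights at $p$ as $\xi\to p$.

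By \eqref{e:model}, the nonzero eigenvalues of $4\pi R\,P^0tP^0$ are
\[
\pm k_\alpha\,\frac{|\xi-p|}{|\xi-\mu_\alpha|}.
\]
Those with $\mu_\alpha=p$ are exactly the entries of $w_{+,p}$ and $-w_{-,p}$. The others are uniformly $O(R)$, because the frequencies form a discrete set.

By the min-max principle, the $m$-th largest positive eigenvalue of a compact self-adjoint operator is $1$-Lipschitz in the operator norm. Here eigenvalues are counted with multiplicity, and the value is $0$ if there are fewer than $m$ positive ones. The same holds for the negative eigenvalues. Proposition \ref{P:compare} therefore shows that the nonzero weights are $w_{+,p}$ and $-w_{-,p}$.

In general, the parallel sections of $A_p$ give an orthogonal splitting of instantons $V=L_p^{\oplus n}\oplus V'$, where $V'\otimes L_{-p}$ has no nonzero parallel section. Each copy of $L_p$ contributes one trivial summand to each of $\rho_{\pm,p}$. It contributes nothing to $\hat V$, since an $L^2$ harmonic spinor of a flat connection on $X$ is parallel and hence zero. If $p$ lies in the singular set of $V'$, apply the first case to $V'$. Otherwise the Nahm transform extends smoothly over $p$, so all weights vanish, and the two lists for $V'$ are empty. \qed

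\begin{thebibliography}{99}

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, ``Spectral asymmetry and Riemannian geometry I'', Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem{Biq} O. Biquard, ``Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes'', Math. Ann. 304 (1996), 253--276.

\bibitem{BJ} O. Biquard and M. Jardim, ``Asymptotic behaviour and the moduli space of doubly-periodic instantons'', J. Eur. Math. Soc. 3 (2001), 335--375.

\bibitem{BvB} P. J. Braam and P. van Baal, ``Nahm's transformation for instantons'', Comm. Math. Phys. 122 (1989), 267--280.

\bibitem{BCQ} H. W. Braden, S. A. Cherkis and J. M. Quinones, ``Construction of exact solutions to Nahm's equations for the multimonopole'', arXiv:2204.07822.

\bibitem{Cha} B. Charbonneau, ``From spatially periodic instantons to singular monopoles'', Comm. Anal. Geom. 14 (2006), 183--214.

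\bibitem{CH1} B. Charbonneau and J. Hurtubise, ``Singular Hermitian--Einstein monopoles on the product of a circle and a Riemann surface'', Int. Math. Res. Not. (2011), no.~1, 175--216.

\bibitem{CH2} B. Charbonneau and J. Hurtubise, ``Spatially periodic instantons: Nahm transform and moduli'', arXiv:1712.05075.

\bibitem{CK} S. A. Cherkis and A. Kapustin, ``Periodic monopoles with singularities and $\mathcal N=2$ super-QCD'', Comm. Math. Phys. 234 (2003), 1--35.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, ``The geometry of four-manifolds'', Oxford University Press (1990).

\bibitem{Hit} N. J. Hitchin, ``On the construction of monopoles'', Comm. Math. Phys. 89 (1983), 145--190.

\bibitem{Jar} M. Jardim, ``A survey on Nahm transform'', J. Geom. Phys. 52 (2004), 313--327.

\bibitem{Kro1} P. B. Kronheimer, ``Monopoles and Taub-NUT metrics'', M.Sc. thesis, University of Oxford (1985).

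\bibitem{Kro2} P. B. Kronheimer, ``Instantons and the geometry of the nilpotent variety'', J. Differential Geom. 32 (1990), 473--490.

\bibitem{MY} T. Mochizuki and M. Yoshino, ``Some characterizations of Dirac type singularity of monopoles'', Comm. Math. Phys. 356 (2017), 613--625.

\bibitem{MMR} J. W. Morgan, T. Mrowka and D. Ruberman, ``The $L^2$-moduli space and a vanishing theorem for Donaldson polynomial invariants'', International Press (1994).

\bibitem{PS} C. Pearcy and A. Shields, ``Almost commuting matrices'', J. Funct. Anal. 33 (1979), 332--338.

\bibitem{Sim} L. Simon, ``Asymptotics for a class of non-linear evolution equations, with applications to geometric problems'', Ann. of Math. 118 (1983), 525--571.

\bibitem{Uhl} K. K. Uhlenbeck, ``Removable singularities in Yang--Mills fields'', Comm. Math. Phys. 83 (1982), 11--29.

\bibitem{Yos} M. Yoshino, ``The Nahm transform of spatially periodic instantons'', arXiv:1804.05565.

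\end{thebibliography}
\end{document}
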